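\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ap}{A^p_\phi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\def\ep{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Arbitrary subharmonic weights]{Carleson measures for Fock and Bergman spaces induced by arbitrary subharmonic weights}
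\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be any subharmonic function on any planar domain, and let $A^p_\phi$ be the space of analytic functions that are $p$-integrable against $e^{-\phi}$. We characterize the $q$-Carleson measures for $A^p_\phi$, and the corresponding embeddings of derivatives, for $0<p<2$ and $0<q<\infty$. No doubling, smoothness or symmetry is assumed, and the constants depend on neither the weight nor the domain. The conditions are stated on annuli of small Riesz mass. For $q\ge p$ they show that the reproducing kernel thesis holds. For every $p\ge2$, no such uniform reproducing kernel thesis is true.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C$ be a domain, $H(\Omega)$ the space of analytic functions on it, and $\phi\not\equiv-\infty$ a subharmonic function on $\Omega$. For $0<p<\infty$, the space $\Ap$ consists of the $f\in H(\Omega)$ with
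$$\|f\|^p_{\Ap}:=\int_\Omega|f|^pe^{-\phi}\,dA<\infty,$$
where $dA$ is Lebesgue measure. For $\Omega=\C$ these are weighted Fock spaces, and $\phi(z)=p\alpha|z|^2/2$ gives the classical ones. For $\phi=0$ they are the Bergman spaces of $\Omega$. A positive Borel measure $\mu$ on $\Omega$ is a \emph{$q$-Carleson measure} for $\Ap$ if the identity $I_d:\Ap\to L^q(\mu)$ is bounded.

Cascante, F\`abrega and Pel\'aez \cite{CFP} described these measures for the Fock spaces $\cF^p_{\alpha,\omega}$ with weight $e^{-p\alpha|z|^2/2}\omega(z)$. Here $\omega\in A_\infty^{restricted}$, that is, $\omega$ satisfies a Muckenhoupt condition on the squares of side one. The following is part of \cite[Theorem~1.2]{CFP}, which also treats $q<p$ and derivatives.

\begin{lettertheorem}\label{th:A}
Let $\alpha>0$, $\omega\in A_\infty^{restricted}$ and $0<p\le q<\infty$. Then $\mu$ is a $q$-Carleson measure for $\cF^p_{\alpha,\omega}$ if and only if
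$$\sup_{a\in\C}\ \omega(D(a,1))^{-q/p}\int_{D(a,1)}e^{q\alpha|z|^2/2}\,d\mu(z)<\infty .$$
\end{lettertheorem}

These spaces are of the form $\Ap$ with $\Delta\phi\asymp1$ (Remark~\ref{re:Ainfty}). Results of the same type go back to Hastings \cite{Has} and Oleinik \cite{Ol}. They are known for regular rapidly decreasing weights on the disc and on the plane \cite{PP,CP,HLS}. They are also known when $\Delta\phi$ is a doubling measure \cite{MMO,OP}, a setting that originates with Christ \cite{Chr} and has recently been extended to several variables \cite{LWZ}. See also \cite{Chen,FGHZ} for recent work on non-radial weights.

In each of these characterizations the hypotheses provide a radius $\rho(z)$ and a peak function for every disc $D(z,\rho(z))$, and the answer is a condition on those discs. A general subharmonic weight has no such radius. Its Riesz measure may be singular, may have atoms, and may vanish on annuli of arbitrarily large modulus. The norm of a point evaluation is then not determined by any small disc, and a condition on discs does not suffice (Remark~\ref{re:annulus}). We know of no earlier characterization that dispenses with hypotheses on $\Delta\phi$ and $\Omega$.

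We give one for $0<p<2$. Two notions are needed to state it. Let $\nu=\frac1{4\pi}\Delta\phi$, so that $\log|z|^2$ has mass one. For $c\in\C$ and $0\le r\le R\le\infty$, with $r<\infty$ and $R>0$, put
$$Q(c,r,R)=\{z\in\Omega:r\le|z-c|\le R\},\qquad Q^*=\{z\in\C:r/2<|z-c|<2R\}.$$
We call $Q=Q(c,r,R)$ a \emph{cell} if
$$Q^*\subset\Omega\qquad\text{and}\qquad\nu(Q^*)\le\tfrac14 .$$
The ratio $R/r$ is not restricted. A \emph{lattice} is a finite or countable family $\{Q_k\}$ of cells that covers $\Omega$ and is such that no cell meets more than $N_1$ of its members. Here $N_1$ is an absolute constant, and Corollary~\ref{co:lattice} shows that lattices always exist.

Next, for $n\in\N\cup\{0\}$ and $a\in\Omega$, let
$$K_n(a)=\sup\{|f^{(n)}(a)|:\|f\|_{\Ap}\le1\}.$$
Since $\phi$ is locally bounded above, the unit ball of $\Ap$ is a normal family. So $K_n$ is continuous and the supremum is attained. We fix any extremal function $f_a$, the order $n$ being understood. For $n=0$, $K_0^p$ is the $p$-Bergman kernel on the diagonal (see \cite{CZ}). If also $p=2$, then $f_a$ is the normalized reproducing kernel.

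Our first result is an equivalent norm. We agree that $0/0=0$.

\begin{theorem}\label{th:norm}
Let $0<p<2$, $n\in\N\cup\{0\}$, and let $\{Q_k\}$ be a lattice. For $f\in\Ap$,
$$\|f\|^p_{\Ap}\asymp\sum_k\sup_{Q_k}\Big(\frac{|f|}{K_0}\Big)^p\qquad\text{and}\qquad\sum_k\sup_{Q_k}\Big(\frac{|f^{(n)}|}{K_n}\Big)^p\lesssim\|f\|_{\Ap}^p .$$
The constants depend only on $p$ and $n$.
\end{theorem}

The main result concerns the operator $D^{(n)}f=f^{(n)}$. The case $n=0$ describes the $q$-Carleson measures.

\begin{theorem}\label{th:main}
Let $\phi$ be subharmonic on a domain $\Omega\subset\C$, let $0<p<2$ and $n\in\N\cup\{0\}$, and let $\mu$ be a positive Borel measure on $\Omega$.

If $p\le q<\infty$, the following conditions are equivalent:
\begin{enumerate}
\item $D^{(n)}:\Ap\to L^q(\mu)$ is bounded;
\item $\displaystyle\mathcal T:=\sup_{a\in\Omega}\int_\Omega|f_a^{(n)}|^q\,d\mu<\infty$;
\item $\displaystyle\mathcal G:=\sup_{Q\ \mathrm{cell}}\int_QK_n^q\,d\mu<\infty$.
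\end{enumerate}
Moreover, $\|D^{(n)}\|^q\asymp\mathcal T\asymp\mathcal G$.

If $0<q<p$ and $\{Q_k\}$ is a lattice, then $D^{(n)}:\Ap\to L^q(\mu)$ is bounded if and only if the sequence $m_k=\int_{Q_k}K_n^q\,d\mu$ belongs to $\ell^{p/(p-q)}$. Moreover, $\|D^{(n)}\|^q\asymp\|\{m_k\}\|_{\ell^{p/(p-q)}}$.

All the constants depend only on $p$, $q$ and $n$.
\end{theorem}

The equivalence of (i) and (ii) is the reproducing kernel thesis. The restriction on $p$ cannot be removed.

\begin{theorem}\label{th:sharp}
Let $2\le p<\infty$ and $n=0$. For every $L>0$ there are a subharmonic function $\phi$ on $\C$ and a finitely supported measure $\mu$ such that
$$\|I_d\|_{\Ap\to L^p(\mu)}>L\,\sup_{a\in\C}\|f_a\|_{L^p(\mu)} .$$
\end{theorem}

Thus $0<p<2$ is exactly the range in which the thesis holds uniformly over all subharmonic weights. We do not obtain a characterization for $p\ge2$. The proof of Theorem~\ref{th:sharp} shows that two-weight inequalities for the Cauchy transform enter the problem there. That example is modelled on the failure of the thesis for model spaces, due to Nazarov and Volberg \cite{NV}.

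The main step is a localization theorem (Theorem~\ref{th:local}). It bounds $|f^{(n)}(a)|/K_n(a)$ by the norm of $f$ on a bounded number of cells around $a$, however small $K_n(a)$ may be. To prove it, we attach to $\phi$ a complete conformal metric of curvature at least $-1$. In that metric the relevant $\overline\partial$-problem has curvature bounded below by a multiple of $\frac2p-1$, wherever the Riesz mass lies. The Gauss--Bonnet theorem then translates the result back into cells.

Several ingredients are borrowed. The metric is the one-dimensional twisted K\"ahler--Einstein metric, and cells play the role of the thick--thin decomposition of a hyperbolic surface. We pass from $L^2$ to $L^p$ by H\"older's inequality with an auxiliary weight, as Berndtsson and P\u aun do in \cite{BP}. For earlier $L^p$ estimates for $\overline\partial$ with general subharmonic weights, see \cite{FS,Be}. The function $w$ of Lemma~\ref{le:w} is a smooth version of partial balayage, and adding $e^{-w}$ to the weight is a device of Donnelly--Fefferman type. The case $q<p$ uses Luecking's randomization \cite{Lu}.

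Section~\ref{sec:cells} contains the geometry of cells. Theorem~\ref{th:norm} is proved in Section~\ref{sec:norm}, and Theorems~\ref{th:main} and~\ref{th:sharp} in Section~\ref{sec:carleson}. Section~\ref{sec:mult} deals with multipliers and with two cases where $K_0$ is explicit.

We write $D(z,t)$ and $\overline D(z,t)$ for open and closed Euclidean discs. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. In Sections~\ref{sec:cells}--\ref{sec:carleson} the constant $C$ never depends on $\Omega$, $\phi$, $\mu$ or $f$.

\section{Cells versus discs}\label{sec:cells}

\subsection{Chains of cells}
We use three elementary facts.

\smallskip
(a) Every $z\in\Omega$ is the centre of a cell $Q(z,0,s)$, because $\nu(D(z,2s)\setminus\{z\})\to0$ as $s\to0$. If $z\ne c$ lies in a cell $Q=Q(c,r,R)$, then $D(z,|z-c|/2)\subset Q^*$. So $Q(z,0,s)$ is a cell for $0<s\le|z-c|/4$.

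\smallskip
(b) Suppose that $S\subset\Omega$ lies in a disc of radius $Ls$ and that $Q(z,0,s)$ is a cell for every $z\in S$. Then $S$ is covered by $(2L+1)^2$ cells. To see this, take a maximal $s$-separated subset of $S$.

\smallskip
(c) Let $Q(c_k,r_k,R_k)$ be cells for pairs $(\Omega_k,\nu_k)$, where $\Omega_k\subset\Omega$ and $\nu_k\to\nu$ weakly. If the parameters converge to $c\in\C$, $r<\infty$ and $R\in(0,\infty]$, then $Q=Q(c,r,R)$ is a cell for $(\Omega,\nu)$. Indeed, each compact subset of $Q^*$ lies in $Q_k^*$ for large $k$.

\begin{lemma}\label{le:finite}
There is an absolute constant $N_0$ such that, for every cell $Q$, the union of all the cells that meet $Q$ can be covered by $N_0$ cells.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it can be covered by an absolute number of cells. In Steps 1 and 2, $c,r,R$ are the parameters of a generic member of the family $\cF$.

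\emph{Step 1. If all the cells of $\cF$ have $R\ge t/1600$, then $\overline D(y,t)\cap\bigcup\cF$ is small.}

Covering the disc by smaller ones, we may assume that $R\ge100t$ and that every member meets $\overline D(y,t)$. If some member has $|c-y|\ge10t$, then (a) gives one cell containing $\overline D(y,t)\cap\Omega$.

Otherwise $r\le11t$ for all members. By (c) there is a cell $Q(c_0,r_0,R_0)$ with $|c_0-y|\le10t$, $R_0\ge100t$ and $r_0=\inf_{\cF}r$. It contains the points of $\overline D(y,t)\cap\Omega$ outside $D(c_0,r_0)$. If $z\in D(c_0,r_0)$ lies in a member of $\cF$, then $|z-c|\ge r_0$, so $Q(z,0,r_0/4)$ is a cell. Now apply (b).

\emph{Step 2. If all the cells of $\cF$ meet $\overline D(y,s)$ and have $R\ge s/6$, then $\bigcup\cF$ is small.}

Let $\tau$ be the largest radius for which $Q(y,0,\tau)$ is a cell, with $\tau=0$ if there is none. If $\tau=\infty$, then $\Omega$ is a cell and we are done. Otherwise put $t=\max\{s,\tau\}$. If a member has $|c-y|\ge10s$, then (a) shows that its enlargement contains $D(y,|c-y|/3)$, so $|c-y|\le6\tau$. Hence all members satisfy $|c-y|\le10t$ and $r\le11t$.

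If a member has $R<t/8$, then $t=\tau$ and that member lies in $\overline D(y,8R)\subset\overline D(y,\tau)$. So we may assume that $R\ge t/8$ for all members. By Step 1, the part of $\bigcup\cF$ in $\overline D(y,200t)$ is small. Nothing remains unless $R_0:=\sup_{\cF}R>100t$.

In that case (c) gives a cell $Q(c_0,r_0,R_0)$ with $|c_0-y|\le10t$ and $r_0\le11t$. It contains the remaining points that satisfy $|z-c_0|\le R_0$. The others satisfy $|z-c_0|\le2R_0$ and $|z-c|\ge R_0/2$, so (a) and (b) apply to them.

\emph{Step 3.} Let $Q=Q(c,r,R)$. By (b), the set $\{z\in\Omega:2r/3\le|z-c|\le3R/2\}$ is small. Consider a cell that meets $Q$ and is not contained in this set. Either it meets $\overline D(c,R)$ and has outer radius at least $R/4$, or it meets $\overline D(c,r)$ and has outer radius at least $r/6$. Step 2 applies to both families.
\end{proof}

For $S\subset\Omega$, let $\cN_M(S)$ be the set of points that can be joined to $S$ by a chain of at most $M$ cells in which consecutive cells meet. By Lemma~\ref{le:finite},
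\begin{equation}\label{eq:balls}
\cN_M(S)\ \text{is covered by $N_0^M$ cells whenever $S$ lies in a cell.}
\end{equation}

\begin{corollary}\label{co:lattice}
Lattices exist, with $N_1=N_0^3$.
\end{corollary}

\begin{proof}
Let $Y\subset\Omega$ be a maximal set with no two points in a common cell. By (a), $Y$ is at most countable. For each $y\in Y$, cover $\cN_1(y)$ by at most $N_0$ cells that meet it. By maximality, all these cells together cover $\Omega$. If a cell $Q$ meets one of those attached to $y$, then $y\in\cN_2(Q)$. By \eqref{eq:balls} there are at most $N_0^2$ such points $y$.
\end{proof}

\subsection{Sets covered by few cells}
Discs and annuli form a class of finite Vapnik--Chervonenkis dimension. So the $\ep$-net theorem of Haussler and Welzl \cite{HW} (see \cite[Chapter~10]{Mat}) gives the following.

\begin{letterlemma}\label{le:net}
For each $M$ there is $C(M)$ with this property. For every Borel measure on $\C$ of mass at most $M$, some set of at most $C(M)$ points meets every open disc, punctured disc and annulus of measure greater than $1/4$.
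\end{letterlemma}

\begin{lemma}\label{le:cover}
Let $F\subset G$ be compact subsets of $\Omega$, with $F$ connected. Assume that $\nu(G)\le M$ and that $\C\setminus G$ has at most $M$ components. Assume also that some Lipschitz function $\chi$ equals $1$ on $F$, vanishes off $G$, and has $\int|\nabla\chi|^2dA\le M$. Then $F$ is covered by $C(M)$ cells.
\end{lemma}

\begin{proof}
Let $H_j$ be the components of $\C\setminus G$. For $\zeta\in\C$ and $S\subset\C$, put $I_\zeta(S)=\{|z-\zeta|:z\in S\}$. This is an interval when $S$ is connected. If a circle of radius $\rho$ meets both $F$ and $H_j$, the integral of $|\nabla\chi|^2$ over it is at least $1/(2\pi\rho)$. Hence, with $\Lambda=4e^{2\pi M}$,
\begin{equation}\label{eq:short}
\int_{I_\zeta(F)\cap I_\zeta(H_j)}\frac{d\rho}\rho\le2\pi M<\log\Lambda .
\end{equation}

Let $Z$ consist of the points given by Lemma~\ref{le:net} for $\nu|_G$, one point of $F$, and one point of each $H_j$. Take $z\in F\setminus Z$ and put $t=\dist(z,Z)$. Then $I_z(F)\supset[0,t]$. If $H_j$ met $D(z,t/\Lambda)$, we would have $I_z(H_j)\supset[t/\Lambda,t]$, against \eqref{eq:short}. So this disc lies in $G\setminus Z$, and
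\begin{equation}\label{eq:disccell}
Q\big(z,0,\dist(z,Z)/(2\Lambda)\big)\ \text{is a cell.}
\end{equation}

Fix $\zeta\in Z$, and let $F_\zeta$ be the set of $z\in F\setminus Z$ for which $\zeta$ is a nearest point of $Z$. By \eqref{eq:disccell} and (b), the part of $F_\zeta$ in a \emph{shell} $\rho\le|z-\zeta|\le\Lambda\rho$ is covered by $C(M)$ cells.

By \eqref{eq:short}, the positive radii of $I_\zeta(F)$ that lie in $I_\zeta(Z)$ or in some $I_\zeta(H_j)$ are accounted for by $C(M)$ shells. The other positive radii form at most $C(M)$ intervals. If one of these has endpoints $r\le R$, the annulus $r<|z-\zeta|<R$ lies in $G\setminus Z$ and so has mass at most $1/4$. The interval is therefore accounted for by two shells and, when $4r<R$, the cell $Q(\zeta,2r,R/2)$.

Finally, each point of $Z\cap F$ lies in a cell.
\end{proof}

\subsection{Analytic functions on a cell}
The next lemma says that the restriction to a cell is compact, uniformly in the modulus of the cell.

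\begin{lemma}\label{le:compact}
Let $0<p<2$ and $\ep>0$. There is $N=N(p,\ep)$ such that, for every cell $Q$, the unit ball of $\Ap$ can be split into $N$ classes with
$$\int_Q|f_1-f_2|^pe^{-\phi}\,dA\le\ep$$
whenever $f_1$ and $f_2$ are in the same class.
\end{lemma}

\begin{proof}
We may assume that $Q=Q(0,r,R)$. Put
$$U(z)=\int_{Q^*}\log\frac{|z-\zeta|}{\max\{1,|\zeta|\}}\,d\nu(\zeta),\qquad U_0(t)=\int_{Q^*}\log\frac{\max\{t,|\zeta|\}}{\max\{1,|\zeta|\}}\,d\nu(\zeta).$$
Recall that $\nu(Q^*)\le1/4$. Since $|z-\zeta|\le2\max\{|z|,|\zeta|\}$, the function $W(z)=e^{2U_0(|z|)-2U(z)}$ satisfies $W\ge2^{-1/2}$. We also have $|1-se^{i\theta}|\gtrsim|\theta|$ for $0\le s\le1$ and $|\theta|\le\pi$. So Jensen's inequality gives $\int_0^{2\pi}W(te^{i\theta})\,d\theta\lesssim1$.

The function $\phi-2U$ is harmonic on $Q^*$. Hence it equals $b\log|z|+p\operatorname{Re}G$ for some real $b$ and some $G\in H(Q^*)$. Choose an integer $l$ with $|pl+2-b|\le1$, and put
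$$m(t)=t^{pl+2-b}e^{-2U_0(t)} .$$
Then $\log m$ is a $2$-Lipschitz function of $\log t$. Given $f$ in the unit ball, write $f=z^le^GF$ with $F=\sum_{k\in\mathbb Z}a_kz^k$. In polar coordinates,
$$|f|^pe^{-\phi}\,dA=|F|^p\,m(t)\,W\,\frac{dt}t\,d\theta .$$

For $2r/3\le t\le3R/2$, the annulus $3t/4<|z|<5t/4$ lies in $Q^*$. By the subharmonicity of $|F|^p$,
$$|a_k|^pt^{pk}m(t)\le\max_{|z|=t}|F|^p\,m(t)\lesssim\int_{3t/4<|z|<5t/4}|f|^pe^{-\phi}\,dA .$$
Integrating against $dt/t$ gives $|a_k|^p\int_{2r/3}^{3R/2}t^{pk}m(t)\,dt/t\lesssim1$. On the other hand, the substitution $t\mapsto(3/2)^{\pm1}t$, with the sign of $k$, shows that
$$\int_{2r/3}^{3R/2}t^{pk}m(t)\frac{dt}t\ge\frac49\Big(\frac32\Big)^{p|k|}\int_r^Rt^{pk}m(t)\frac{dt}t .$$
Therefore
$$\int_Q|a_kz^{k+l}e^G|^pe^{-\phi}\,dA\lesssim(2/3)^{p|k|}.$$
So the tails of the expansion of $f$ are uniformly small in $L^p(Q,e^{-\phi}dA)$. Each of the remaining terms ranges over a uniformly bounded subset of a one-dimensional space. The lemma follows.
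\end{proof}

\section{An equivalent norm for $\Ap$}\label{sec:norm}

\subsection{Preliminary results}\label{ss:smooth}
Throughout this subsection, $0<p<2$, the domain $\Omega$ is bounded with smooth boundary, and $\phi$ is smooth and subharmonic near $\overline\Omega$. No constant will depend on this smoothness.

Let $\lambda_\Omega|dz|$ be the hyperbolic metric of $\Omega$, with curvature $-1$. Consider the equation
$$\Delta\log\lambda=\lambda^2-\tfrac12\Delta\phi .$$
The density $\lambda_\Omega$ is a subsolution. A large multiple $C\lambda_\Omega$ is a supersolution, because $\Delta\phi$ is bounded above and $\lambda_\Omega$ is bounded below. The method of sub- and supersolutions, applied on an exhaustion of $\Omega$, gives a smooth solution $\lambda\ge\lambda_\Omega$.

The metric $g=\lambda^2|dz|^2$ is complete. Let $dV=\lambda^2dA$ be its area, $\Delta_g=\lambda^{-2}\Delta$ its Laplacian and $\kappa$ its curvature. With $u=\phi+2\log\lambda$ we have
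\begin{equation}\label{eq:metric}
\kappa\,dV=2\pi\,d\nu-dV,\qquad\Delta_gu=2,\qquad e^{-\phi}\,dA=e^{-u}\,dV .
\end{equation}
In particular $\kappa\ge-1$. We write $d$ for the distance of $g$, $\cB(x,t)$ for its balls, $V(x)=\vol\cB(x,1)$, and $E^t=\{x:d(x,E)<t\}$.

We need some classical facts about such metrics. None of them requires a lower bound for $V$.

\begin{letterlemma}\label{le:geometry}
For a complete metric with $\kappa\ge-1$, the following hold with absolute constants.
\begin{enumerate}
\item $V(x)\le C$, and $\vol\cB(x,t)\le Ce^tV(x)$ for $t\ge1$.
\item $\Delta_g\log\cosh^2\big(d(\cdot,y)/2\big)\le1$ in the sense of distributions.
\item If $s\ge0$ is continuous, belongs to $W^{1,2}_{loc}$ and satisfies $\Delta_gs\ge-2s$, then $s(x)\le CV(x)^{-1}\int_{\cB(x,1)}s\,dV$.
\item If $w\ge0$ is smooth and $|\Delta_gw|\le w$ on $\cB(x,10)$, then $w\ge c\,w(x)$ on $\cB(x,5)$.
\item Let $F_0$ be a closed topological disc with smooth boundary, and $F_t$ its closed $t$-neighbourhood. For almost every $t$, $F_t$ is a surface with piecewise smooth boundary. Let $L(t)$ be the length of that boundary and $\mathrm e(F_t)$ the Euler characteristic. Then $\int_0^tL\le\vol F_t$ and, for almost all $t_1<t_2$,
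$$L(t_2)-L(t_1)\le\int_{t_1}^{t_2}\Big(2\pi\,\mathrm e(F_t)-\int_{F_t}\kappa\,dV\Big)dt .$$
\end{enumerate}
\end{letterlemma}

Parts (i) and (ii) are the Bishop--Gromov and Laplacian comparison theorems \cite{Li}. Parts (iii) and (iv) are the mean value and Harnack inequalities given by Moser's iteration under a lower curvature bound \cite{SC,Li}. Part (v) is the Fiala--Hartman inequality, see \cite{Har} and \cite[Chapters~4 and~5]{SST}.

We also use H\"ormander's theorem \cite[Section~4.4]{Ho} in the following form.

\begin{letterlemma}\label{le:hormander}
Let $\Psi=\Psi_0+\Psi_1$ on $\Omega$, where $\Psi_0$ is subharmonic and $\Psi_1$ is smooth with $\Delta\Psi_1>0$. If the right-hand side below is finite, the equation $\overline\partial\xi=F$ has a solution with
$$\int_\Omega|\xi|^2e^{-\Psi}\,dA\le C\int_\Omega\frac{|F|^2}{\Delta\Psi_1}\,e^{-\Psi}\,dA ,$$
where $C$ is absolute.
\end{letterlemma}

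The first step is to majorize $|f|^p$ on a given set by a global function that has definite curvature and controlled mass.

\begin{lemma}\label{le:majorant}
Let $E\Subset\Omega$ be open and nonempty, and let $f\in H(\Omega)$, $f\not\equiv0$. There is a continuous function $v$ on $\Omega$ such that $v-\frac38u$ is subharmonic,
$$|f|^p\lesssim e^v\ \text{ on }E,\qquad\text{and}\qquad\int_\Omega e^{v-\phi}\,dA\lesssim\int_{E^1}|f|^pe^{-\phi}\,dA .$$
\end{lemma}

\begin{proof}
Put $s=|f|^pe^{-u}$ and $k(x,y)=\cosh^{-5/2}(d(x,y)/2)$. Define $v$ by
$$e^{v(x)}=e^{u(x)}\int_{E^1}k(x,y)\,\frac{s(y)}{V(y)}\,dV(y).$$
By \eqref{eq:metric} and Lemma~\ref{le:geometry}(ii), the function $\frac58u+\log k(\cdot,y)$ is subharmonic for each $y$. An integral of logarithmically subharmonic functions is logarithmically subharmonic. So $v-\frac38u$ is subharmonic.

Since $\Delta_g\log s\ge-2$, we have $\Delta_gs\ge-2s$. Also $V(y)\lesssim V(x)$ when $d(x,y)<1$. Thus Lemma~\ref{le:geometry}(iii) gives $s\lesssim e^{v-u}$ on $E$.

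Finally, $k\lesssim e^{-5d/4}$, so Lemma~\ref{le:geometry}(i) yields $\int_\Omega k(x,y)\,dV(x)\lesssim V(y)$. Hence $\int_\Omega e^{v-u}\,dV\lesssim\int_{E^1}s\,dV$. By \eqref{eq:metric} this is the last assertion.
\end{proof}

The second step spreads a pole at $a$ over a region of bounded area, and shows that this region is covered by few cells. Let $\Gamma$ be twice the Green function of $\Omega$ with pole at $a$. Then $\Delta\Gamma=-4\pi\delta_a$, and $e^{-\Gamma}$ is smooth.

\begin{lemma}\label{le:w}
Let $a\in\Omega$ and $0<\eta\le1$. There is a function $w$, with $0\le w\le\Gamma$ and $\Gamma-w$ smooth on $\Omega$, such that
\begin{equation}\label{eq:w}
\Delta_gw=\eta(1-e^{-w})\quad\text{on }\Omega\setminus\{a\}.
\end{equation}
The set $E=\{w>1/2\}$ is relatively compact in $\Omega$, and $E^1\subset\cN_M(a)$ for some $M$ depending only on $\eta$.
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$ be a smooth domain containing $a$, and $\Gamma'$ twice its Green function. Consider the problem
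$$\Delta\sigma=\eta\lambda^2(e^{-\Gamma'}e^\sigma-1)\ \text{ in }\Omega',\qquad\sigma=0\ \text{ on }\partial\Omega' .$$
Zero is a subsolution and the Green potential of $\eta\lambda^2$ is a supersolution. So there is a smooth solution $\sigma\ge0$. The function $w'=\Gamma'-\sigma$ satisfies \eqref{eq:w}, and $w'\ge0$ by the minimum principle. Its outer normal derivative is therefore nonpositive, and Green's formula gives $\eta\int_{\Omega'}(1-e^{-w'})\,dV\le4\pi$.

We have $0\le\sigma\le\Gamma$ and $|\Delta\sigma|\le\lambda^2$. Interior estimates let us pass to the limit along an exhaustion of $\Omega$. This produces $w$, and
\begin{equation}\label{eq:area}
\eta\int_\Omega(1-e^{-w})\,dV\le4\pi .
\end{equation}

Since $w\le\Gamma$, the set $E$ is relatively compact. The function $w$ is subharmonic off $a$, so every component of $E$ contains $a$. Thus $E$ is connected, and so is $E^1$. By Lemma~\ref{le:geometry}(iv),
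$$E^5\subset\cB(a,15)\cup\{w\ge c/2\}.$$
Hence $\vol E^5\le M_1=M_1(\eta)$, by \eqref{eq:area} and Lemma~\ref{le:geometry}(i).

Choose a smooth closed topological disc $F_0\subset E^1$ with $E^1\subset F_1$. For instance, take a thin neighbourhood of a simple arc through a finite $\frac12$-net of $E^1$. Then $F_4\subset E^5$. Let $m(t)$ be the number of components of $\C\setminus F_t$, so that $\mathrm e(F_t)=2-m(t)$ for almost every $t$.

Pick $t_1\in(2,3)$ and $t_2\in(t_1+\frac12,4)$ for which Lemma~\ref{le:geometry}(v) holds and $L(t_1)\le M_1$. Using \eqref{eq:metric} and $L(t_2)\ge0$, we get
$$2\pi\int_{t_1}^{t_2}\big(m(t)+\nu(F_t)\big)\,dt\le M_1+2(4\pi+M_1).$$
So $m(t)+\nu(F_t)\le C(\eta)$ for some $t\in(2,4)$.

The function $\chi=\min\{1,(2-d(\cdot,F_0))^+\}$ equals $1$ on $F_1$ and vanishes off $F_t$. By the conformal invariance of the Dirichlet integral, $\int|\nabla\chi|^2dA\le M_1$. Lemma~\ref{le:cover} now shows that $F_1$ is covered by $M=M(\eta)$ cells. Cells are closed in $\Omega$, and $F_1$ is connected and contains $a$. Hence $E^1\subset F_1\subset\cN_M(a)$.
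\end{proof}

The hypothesis $p<2$ is essential in the next result.

\begin{proposition}\label{pr:smooth}
Let $n\in\N\cup\{0\}$. There are $M$ and $C$, depending only on $p$ and $n$, with the following property. For each $a\in\Omega$ there is an open set $S\subset\cN_M(a)$ such that, for every $f\in H(\Omega)$, some $h\in H(\Omega)$ satisfies
$$h^{(n)}(a)=f^{(n)}(a),\qquad\int_\Omega|h|^pe^{-\phi}\,dA\le C\int_S|f|^pe^{-\phi}\,dA .$$
\end{proposition}

\begin{proof}
Put $\gamma=\frac2p-1>0$ and $\eta=\min\{1,\gamma/(2n+4)\}$. Take $w$ and $E$ from Lemma~\ref{le:w}, and let $S=E^1$. We may assume that $f\not\equiv0$. Take $v$ from Lemma~\ref{le:majorant}, and put
$$I=\int_\Omega e^{v-\phi}\,dA,\qquad\Phi=\phi+\gamma v,\qquad\Psi=\Phi-(n+1)w+e^{-w}.$$
On $E$ we have $|f|^2e^{-\Phi}=(|f|^pe^{-v})^{2/p}e^{v-\phi}\lesssim e^{v-\phi}$. Thus
\begin{equation}\label{eq:data}
\int_E|f|^2e^{-\Phi}\,dA\lesssim I .
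\end{equation}

Write $\Psi=\Psi_0+\Psi_1$, where
\begin{align*}
\Psi_0&=\phi+\gamma\big(v-\tfrac38u\big)-(n+1)\Gamma,\\
\Psi_1&=\tfrac38\gamma u+(n+1)(\Gamma-w)+e^{-w}.
\end{align*}
Then $\Psi_0$ is subharmonic and $\Psi_1$ is smooth. By \eqref{eq:metric} and \eqref{eq:w}, off $a$,
$$\Delta\Psi_1=\tfrac34\gamma\lambda^2-(n+1+e^{-w})\Delta w+e^{-w}|\nabla w|^2\ge\tfrac14\gamma\lambda^2+e^{-w}|\nabla w|^2 .$$

Let $\chi=\vartheta(w)$, where $\vartheta$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,3/5]$ and to $1$ on $[1,\infty)$. The support of $\overline\partial\chi$ lies in $E\cap\{w\le1\}$. There, $|\overline\partial\chi|^2\lesssim\Delta\Psi_1$ and $e^{-\Psi}\lesssim e^{-\Phi}$. So Lemma~\ref{le:hormander} and \eqref{eq:data} give $\xi$ with
$$\overline\partial\xi=f\,\overline\partial\chi,\qquad\int_\Omega|\xi|^2e^{-\Psi}\,dA\lesssim I .$$

Near $a$, the function $\xi$ is analytic and $e^{-\Psi}$ is bounded below by a multiple of $|z-a|^{-2n-2}$. Hence $\xi$ vanishes at $a$ to order at least $n+1$. Therefore $h=\chi f-\xi$ is analytic and $h^{(n)}(a)=f^{(n)}(a)$.

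Since $e^{-\Phi}\le e\cdot e^{-\Psi}$ everywhere, \eqref{eq:data} gives $\int_\Omega|h|^2e^{-\Phi}\,dA\lesssim I$. By H\"older's inequality,
$$\int_\Omega|h|^pe^{-\phi}\,dA=\int_\Omega\big(|h|^2e^{-\Phi}\big)^{\frac p2}\big(e^{v-\phi}\big)^{1-\frac p2}\,dA\lesssim I .$$
Finally, $I\lesssim\int_S|f|^pe^{-\phi}\,dA$ by Lemma~\ref{le:majorant}.
\end{proof}

\subsection{Main results}
From now on $\Omega$ and $\phi$ are again arbitrary. Fix $0<p<2$ and $n$, and let $M$ be as in Proposition~\ref{pr:smooth}. For a cell $Q$, use \eqref{eq:balls} to choose a union $\widehat Q$ of at most $N_0^M$ cells with
$$\cN_M(Q)\subset\widehat Q\subset\cN_{M+1}(Q).$$

\begin{theorem}\label{th:local}
There is $C_0=C_0(p,n)$ such that, for every cell $Q$,
$$|f^{(n)}(a)|^p\le C_0\,K_n(a)^p\int_{\widehat Q}|f|^pe^{-\phi}\,dA,\qquad a\in Q,\quad f\in\Ap .$$
\end{theorem}

\begin{proof}
If $\Omega$ is itself a cell, then $\widehat Q=\Omega$ and there is nothing to prove. Assume that it is not.

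Exhaust $\Omega$ by smooth domains $\Omega_k\Subset\Omega$ containing $a$. Let $\phi_k\downarrow\phi$ be the usual regularizations, with $\phi_k$ smooth and subharmonic near $\overline{\Omega_k}$. Their Riesz measures $\nu_k$ converge weakly to $\nu$. Proposition~\ref{pr:smooth} gives sets $S_k$ and functions $h_k\in H(\Omega_k)$ with $h_k^{(n)}(a)=f^{(n)}(a)$ and
$$\int_{\Omega_k}|h_k|^pe^{-\phi_k}\,dA\le C\int_{S_k}|f|^pe^{-\phi}\,dA .$$
A subsequence of $\{h_k\}$ converges locally uniformly to some $h\in H(\Omega)$. Let $S=\limsup S_k$. Fatou's lemma on the left, and its reverse form on the right, give
$$\|h\|^p_{\Ap}\le C\int_S|f|^pe^{-\phi}\,dA .$$
Since $|f^{(n)}(a)|=|h^{(n)}(a)|\le K_n(a)\|h\|_{\Ap}$, it remains to prove that $S\subset\cN_M(a)$.

Let $z\in S$. For infinitely many $k$ there are points $a=z_0^k,\dots,z_M^k=z$ such that $z_{j-1}^k$ and $z_j^k$ lie in a cell $Q_j^k$ of $(\Omega_k,\nu_k)$. Passing to a subsequence, we may assume that each $z_j^k$ converges to a point $z_j$ of the Riemann sphere.

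Suppose that $z_{j-1}\ne z_j$. One of these points is finite. The centres of the cells $Q_j^k$ stay bounded. Otherwise, by (a), their enlargements would contain discs exhausting $\C$, and $\Omega=\C$ would be a cell. It follows that the inner radii stay bounded, and the outer radii stay away from zero. By (c), there is a cell of $(\Omega,\nu)$ whose closure in the sphere contains $z_{j-1}$ and $z_j$.

If the closures of two cells meet, then so do the cells. Indeed, a common point outside $\Omega$ is either $\infty$, in which case both outer radii are infinite, or a common centre, in which case both inner radii vanish. So $a$ and $z$ are joined by a chain of at most $M$ cells.
\end{proof}

The estimate in Theorem~\ref{th:local} is relative to $K_n(a)$. This allows us to turn the compactness in Lemma~\ref{le:compact} into test functions.

\begin{proposition}\label{pr:test}
There is $N=N(p,n)$ such that every cell $Q$ contains points $a_1,\dots,a_N$ with
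$$K_n(z)\le2\max_{1\le i\le N}|f^{(n)}_{a_i}(z)|,\qquad z\in Q .$$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:compact} to each of the cells that form $\widehat Q$. This splits the unit ball into $N$ classes, within each of which
$$\int_{\widehat Q}|f_1-f_2|^pe^{-\phi}\,dA\le2^{-p}/C_0 .$$
From each class that meets $\{f_a:a\in Q\}$, choose one such function $f_{a_i}$. Let $z\in Q$, and suppose that $f_z$ is in the class of $f_{a_i}$. Theorem~\ref{th:local} gives $|f_z^{(n)}(z)-f_{a_i}^{(n)}(z)|\le K_n(z)/2$. Since $|f_z^{(n)}(z)|=K_n(z)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
If $z\in\widehat{Q_k}$, then $Q_k$ meets $\cN_{M+1}(z)$. By \eqref{eq:balls}, this happens for at most $N_1N_0^{M+1}$ values of $k$. So Theorem~\ref{th:local} gives
$$\sum_k\sup_{Q_k}\Big(\frac{|f^{(n)}|}{K_n}\Big)^p\le C_0\sum_k\int_{\widehat{Q_k}}|f|^pe^{-\phi}\,dA\lesssim\|f\|^p_{\Ap}.$$
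For $n=0$, Proposition~\ref{pr:test} shows that $\int_QK_0^pe^{-\phi}\,dA\le2^pN$ for every cell $Q$. Hence
$$\|f\|^p_{\Ap}\le\sum_k\int_{Q_k}|f|^pe^{-\phi}\,dA\le2^pN\sum_k\sup_{Q_k}\Big(\frac{|f|}{K_0}\Big)^p .\qedhere$$
\end{proof}

\section{Carleson measures}\label{sec:carleson}

Fix a lattice $\{Q_k\}$. Put $m_k=\int_{Q_k}K_n^q\,d\mu$ and $t_k(f)=\sup_{Q_k}|f^{(n)}|/K_n$. The definition of $t_k$ and Theorem~\ref{th:norm} give
\begin{equation}\label{eq:upper}
\int_\Omega|f^{(n)}|^q\,d\mu\le\sum_km_k\,t_k(f)^q,\qquad\|\{t_k(f)\}\|_{\ell^p}\lesssim\|f\|_{\Ap}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}. Case $p\le q$}
Clearly $\mathcal T\le\|D^{(n)}\|^q$. Proposition~\ref{pr:test} gives $\mathcal G\le2^qN\mathcal T$. Since $\ell^p\subset\ell^q$, \eqref{eq:upper} gives $\|D^{(n)}\|^q\lesssim\mathcal G$. \qed

\subsection{Proof of Theorem~\ref{th:main}. Case $q<p$}
By \eqref{eq:upper} and H\"older's inequality, $\|D^{(n)}\|^q\lesssim\|\{m_k\}\|_{\ell^{p/(p-q)}}$.

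For the converse, let $f_{k,1},\dots,f_{k,N}$ be the extremal functions that Proposition~\ref{pr:test} attaches to $Q_k$. Take a finitely supported sequence $c_k\ge0$ and independent random signs $\ep_{k,i}$, and put $F=\sum_{k,i}\ep_{k,i}c_kf_{k,i}$. Since $p\le2$,
$$\mathbb E|F|^p\le\Big(\sum_{k,i}c_k^2|f_{k,i}|^2\Big)^{p/2}\le\sum_{k,i}c_k^p|f_{k,i}|^p .$$
Therefore
$$\mathbb E\|F\|_{\Ap}^q\le\big(\mathbb E\|F\|_{\Ap}^p\big)^{q/p}\le\Big(N\sum_kc_k^p\Big)^{q/p}.$$
On the other hand, Khinchine's inequality, Proposition~\ref{pr:test} and the bounded overlap of the lattice give
$$\mathbb E|F^{(n)}(z)|^q\gtrsim\Big(\sum_{k,i}c_k^2|f^{(n)}_{k,i}(z)|^2\Big)^{q/2}\gtrsim\sum_{k:\,z\in Q_k}c_k^q\,K_n(z)^q .$$
Integrating against $\mu$, we obtain
$$\sum_kc_k^qm_k\lesssim\|D^{(n)}\|^q\,\|\{c_k^q\}\|_{\ell^{p/q}} .$$
The duality between $\ell^{p/q}$ and $\ell^{p/(p-q)}$ completes the proof. \qed

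\subsection{Proof of Theorem~\ref{th:sharp}}
We first treat a discrete norm on polynomials, and then approximate it by subharmonic weights.

\emph{The discrete norm.} Fix $m\in\N$, and let $\delta>0$ be small in terms of $m$ and $p$. For a word $I=(\ep_1,\dots,\ep_k)\in\{0,1\}^k$ of length $|I|=k$, put
$$x_I=\sum_{j=1}^k\ep_j\delta^{j-1},\qquad z_I=x_I+i\delta^k,\qquad b_I=2^{k/p}\delta^k .$$
The \emph{nodes} are the $N=2^m-1$ points $z_I$ with $0\le|I|<m$. Let $\Pi(z)=\prod_I(z-z_I)$, the product being over the nodes. Each polynomial of degree less than $N$ can be written uniquely as
$$f(z)=\Pi(z)\sum_I\frac{b_Iy_I}{z-z_I},$$
and we put $\|f\|_*=\|y\|_{\ell^p}$. Let $\mu$ give mass $2^{-m}|\Pi(x_J)|^{-p}$ to each point $x_J$ with $|J|=m$.

Let $|I|=k$ and $|J|=m$. If $J$ extends $I$, then $|x_J-x_I|\le2\delta^k$. Otherwise $|x_J-x_I|\ge\delta^{k-1}/2$. Hence
$$2^{-m}\sum_J\frac{b_I^p}{|x_J-z_I|^p}\le2^k\big(2^{-k}+(2\delta)^p\big)\le2 ,$$
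and so
\begin{equation}\label{eq:l1}
\|f\|_{L^p(\mu)}\le2\|y\|_{\ell^1}.
\end{equation}

Now take $y_I=2^{-|I|/p}$, so that $\|y\|_{\ell^p}=m^{1/p}$. Each term $b_Iy_I/(x_J-z_I)$ has positive imaginary part, and that imaginary part is at least $1/5$ when $J$ extends $I$. For this polynomial,
\begin{equation}\label{eq:big}
\|f\|_{L^p(\mu)}\ge\tfrac15\,m^{1-1/p}\,\|f\|_* .
\end{equation}

\emph{Its extremal functions.} We claim that every extremal function for $\|\cdot\|_*$ has $\|y\|_{\ell^1}\le C(p)$. We include the point $a=\infty$, where the functional is the coefficient of $z^{N-1}$.

If $a$ is a node, then $y$ has a single nonzero entry. Otherwise, by the case of equality in H\"older's inequality, $|y_I|$ is proportional to $t_I^\theta$. Here $\theta=1/(p-1)$ and $t_I=b_I/|a-z_I|$, with $t_I=b_I$ when $a=\infty$. So it suffices to prove that
\begin{equation}\label{eq:claim}
\sum_It_I^\theta\le C(p)\max_It_I^\theta .
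\end{equation}

If $|a|\ge5$, then $t_I\le2^{m+1}\delta\,t_\emptyset$ for $I\ne\emptyset$, and \eqref{eq:claim} holds for small $\delta$.

Let $|a|<5$, so that $t_\emptyset\ge1/6$. Call $I$ \emph{near} if $|a-z_I|\le\delta^{|I|-1/2}$. The other words have $t_I\le2^m\delta^{1/2}$ and contribute a negligible amount. There is at most one near word of each length. Let $I^*$ be the longest, and $l$ its length. We may assume that $l\ge1$.

Then $|\operatorname{Im}a|\le2\delta^{l-1/2}$, so $t_I\le2^{1+k/p}$ whenever $|I|=k<l$. The word $I^-$ obtained by deleting the last letter of $I^*$ satisfies $|a-z_{I^-}|\le3\delta^{l-1}$. Hence $t_{I^-}\ge2^{(l-1)/p}/3$. Summing a geometric series, we find that the near words contribute at most $t_{I^*}^\theta+C(p)t_{I^-}^\theta$. This proves \eqref{eq:claim}. By \eqref{eq:l1}, all the extremal functions have $\|f\|_{L^p(\mu)}\le C(p)$.

\emph{The weights.} Put $2\beta=(p-2)N+1$, which is positive because $p\ge2$. For numbers $s_I>0$ and small $\ep>0$, the function
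$$\phi_\ep(z)=-\log\ep+\beta\log(1+|z|^2)+\sum_I(2-\ep s_I)\log|z-z_I|$$
is subharmonic on $\C$. At infinity, $e^{-\phi_\ep}$ behaves like a multiple of $|z|^{-pN-1+O(\ep)}$. So $A^p_{\phi_\ep}$ consists exactly of the polynomials of degree less than $N$. As $\ep\to0$,
$$\|f\|^p_{A^p_{\phi_\ep}}\longrightarrow\sum_I\frac{2\pi\,|f(z_I)|^p}{s_I(1+|z_I|^2)^\beta|\Pi'(z_I)|^2}.$$
Since $f(z_I)=\Pi'(z_I)b_Iy_I$, we can choose the $s_I$ so that the limit is $\|f\|_*^p$. The convergence is uniform on bounded sets, because the space has finite dimension.

Suppose that $\ep\to0$ and $a_\ep\to a$ in the sphere. Then every limit of extremal functions for $A^p_{\phi_\ep}$ at $a_\ep$ is extremal for $\|\cdot\|_*$ at $a$. By compactness, $\sup_a\|f_a\|_{L^p(\mu)}\le2C(p)$ for small $\ep$. By \eqref{eq:big}, the norm of the embedding is at least $m^{1-1/p}/6$. It remains to take $m$ large. \qed

\section{Pointwise multipliers and embeddings}\label{sec:mult}

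Let $\omega$ be any weight on $\Omega$ and $h\in H(\Omega)$. By the closed graph theorem, $h$ multiplies $\Ap$ into $L^q(\omega\,dA)$ exactly when $|h|^q\omega\,dA$ is a $q$-Carleson measure. So Theorem~\ref{th:main} gives the following.

\begin{corollary}
Let $0<p<2$, let $\{Q_k\}$ be a lattice, and put $m_k=\int_{Q_k}|h|^qK_0^q\,\omega\,dA$. Then $h\Ap\subset L^q(\omega\,dA)$ if and only if $\{m_k\}\in\ell^\infty$ when $p\le q$, and if and only if $\{m_k\}\in\ell^{p/(p-q)}$ when $q<p$.
\end{corollary}

The choice $h=1$ describes the inclusions of $\Ap$ into all other weighted spaces of analytic functions on $\Omega$.

For an unweighted domain, the cells are just the discs and annuli with $Q^*\subset\Omega$. The next estimate then makes Theorem~\ref{th:main} purely geometric.

\begin{proposition}\label{pr:domain}
Let $1<p<2$ and $\phi=0$, and assume that $\Omega\ne\C$. Then, with constants depending only on $p$,
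$$K_0(z)^p\asymp\sup_{\zeta,\zeta'\notin\Omega}\frac{|\zeta-\zeta'|^{2p-2}}{|z-\zeta|^p|z-\zeta'|^p},\qquad z\in\Omega .$$
\end{proposition}

\begin{proof}
For the lower bound, test on $f(z)=(z-\zeta)^{-1}(z-\zeta')^{-1}$, which satisfies $\int_\C|f|^p\,dA=C_p|\zeta-\zeta'|^{2-2p}$.

For the upper bound, let $\zeta\notin\Omega$ be nearest to $z$, and put $t=|z-\zeta|$. By subharmonicity, $K_0(z)^p\lesssim t^{-2}$. This suffices if some $\zeta'\notin\Omega$ has $t/8\le|\zeta-\zeta'|\le8t$.

Otherwise, the maximal annulus $r<|\cdot-\zeta|<R$ in $\Omega$ that contains $z$ has $8r\le t\le R/8$. The Laurent coefficients on it of a function in the unit ball satisfy $|a_k|\rho^k\lesssim\rho^{-2/p}$ for $2r<\rho<R/2$. Let $\rho\to2r$ for $k\le-2$, and $\rho\to R/2$ for $k\ge-1$. Summing,
$$K_0(z)^p\lesssim r^{2p-2}t^{-2p}+R^{p-2}t^{-p}.$$
Each nonzero term is comparable to the quotient in the statement, for a point $\zeta'\notin\Omega$ on the corresponding boundary circle.
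\end{proof}

\begin{remark}\label{re:annulus}
Long cells cannot be omitted from Theorem~\ref{th:main}. Let $\Omega=\{1<|z|<2^m\}$, $\phi=0$ and $\mu=\sum_{j=1}^{m-1}K_0(2^j)^{-p}\delta_{2^j}$. Then $\int_QK_0^p\,d\mu\lesssim1$ for every cell $Q$ that is a disc. However, the annulus $Q(0,2,2^{m-1})$ is a cell, so $\|I_d\|^p_{\Ap\to L^p(\mu)}\asymp m$.
\end{remark}

\begin{remark}\label{re:Ainfty}
Let $\omega\in A_\infty^{restricted}$ and $\widehat\omega(z)=\omega(D(z,1))$. Apply the mean value estimate \cite[Lemma~3.1]{CFP} to $\omega$ and to the constant weight, and use Fubini's theorem. This shows that $\omega$ and $\widehat\omega$ induce equivalent norms.

By \cite[Lemma~B and Remark~2.3]{CFP}, the function $\ell=\log\widehat\omega$ satisfies $|\ell(z)-\ell(\zeta)|\lesssim1+|z-\zeta|$. Its mollification $\ell_t$ at a large scale $t$ differs from $\ell$ by a bounded function, and $|\Delta\ell_t|\lesssim1/t$. Hence $\cF^p_{\alpha,\omega}=\Ap$, where $\phi=p\alpha|z|^2/2-\ell_t$ and $\Delta\phi\asymp1$.

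The cells then have bounded diameter, and all sufficiently small discs are cells. By \cite[Corollary~3.2 and Proposition~4.1]{CFP}, we have $K_0(z)^p\asymp e^{p\alpha|z|^2/2}/\widehat\omega(z)$. So, for $p<2$, Theorem~\ref{th:A} is a special case of Theorem~\ref{th:main}.
\end{remark}

\end{document}
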